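\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\KSp}{KSp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\om}{\omega}
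\newcommand{\bom}{\bar\omega}

\begin{document}

\title{The topological isomorphism problem for Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schubert varieties in complete flag varieties of type $A$ are indexed by permutations. We prove that two of them, smooth or singular, are isomorphic as varieties if and only if their integral cohomology rings are isomorphic as graded rings. In particular, they are isomorphic as soon as they are homotopy equivalent. This was previously known for partition varieties and for toric Schubert varieties. In Kac--Moody type, we construct smooth Schubert varieties that have isomorphic cohomology rings and are not homotopy equivalent. This answers a question of Richmond and Slofstra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Fl_n$ be the variety of complete flags $E_\bullet$ in $\bC^n$, and let $F_\bullet$ be the standard flag. A permutation $w\in S_n$ defines the Schubert variety
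\[
X_w=\bigl\{E_\bullet\in\Fl_n:\ \dim(E_i\cap F_k)\geq\#\{j\leq i: w(j)\leq k\}\text{ for all }i,k\bigr\}.
\]
There are two evident sources of isomorphisms among these varieties. If $w=u\oplus v$ has a block diagonal permutation matrix, then $X_w\cong X_u\times X_v$. If $w_0$ is the longest permutation and $w^*=w_0ww_0$, then passing to dual flags gives $X_w\cong X_{w^*}$. Call two permutations \emph{equivalent} if their $\oplus$-indecomposable summands of size at least two are the same, up to order and up to replacing some summands $u$ by $u^*$.

Our main result says that the equivalence class of $w$ can be read from the topology of $X_w$.

\begin{thm}\label{thm:main}
For $w\in S_n$ and $w'\in S_{n'}$, the following are equivalent:
\begin{enumerate}
\item $X_w$ and $X_{w'}$ are algebraically isomorphic;
\item $X_w$ and $X_{w'}$ are homeomorphic;
\item $X_w$ and $X_{w'}$ are homotopy equivalent;
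\item $H^*(X_w;\Z)$ and $H^*(X_{w'};\Z)$ are isomorphic as graded rings;
\item $w$ and $w'$ are equivalent.
\end{enumerate}
\end{thm}

Section~\ref{sec:examples} illustrates the theorem and the need for its hypotheses.

Richmond and Slofstra asked whether two smooth Schubert varieties in full Kac--Moody flag varieties are diffeomorphic or homeomorphic whenever their integral cohomology rings are isomorphic \cite[Question 1.4]{RS21}. Theorem~\ref{thm:main} gives a positive answer in type $A$, with no smoothness assumption. Our second result shows that the answer is negative in general.

\begin{thm}\label{thm:KM}
For every $N\geq1$ there are $N+1$ smooth Schubert varieties of dimension $7N$, in full flag varieties of symmetrizable Kac--Moody groups, such that no two are homotopy equivalent and all have isomorphic integral cohomology rings. The ring isomorphisms can be chosen to preserve Chern classes.
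\end{thm}

Develin, Martin, and Reiner began the classification of Schubert varieties by proving that the integral cohomology ring distinguishes Ding's partition varieties \cite{DMR}. These are smooth, and those in complete flag varieties are indexed by $312$-avoiding permutations. Lee, Masuda, and Park proved the same for toric Schubert varieties of simply-laced finite type \cite{LMP}. Singular Schubert varieties have been classified by Richmond and Slofstra in full flag varieties \cite{RS21}, by \c{T}arigradschi and Xu in Grassmannians \cite{TX}, and by Richmond, \c{T}arigradschi, and Xu in cominuscule flag varieties \cite{RTX}; see also \cite{Chen}. In particular, the equivalence of (1) and (5) follows from \cite{RS21}. The proofs in \cite{RS21,RTX} start from the fact that an algebraic isomorphism preserves the Schubert basis. A homeomorphism need not do so, and the new content of Theorem~\ref{thm:main} is that the basis can be discarded. We do not know whether (4) implies (1) in types $D$ and $E$.

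The question of Richmond and Slofstra is modeled on the cohomological rigidity problem for toric manifolds, which was recently answered negatively by Fu, Gong, Ivanov, and Li \cite{FGIL}. Toric Schubert varieties in full flag varieties cannot give counterexamples, because they are Bott manifolds and these are rigid by a theorem of Choi, Hwang, and Jang \cite{CHJ}.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in three steps. We first treat \emph{tight} permutations, those lying above every permutation of length at most two. For these, relations of low degree determine the order of the variables in the Borel presentation, up to the obvious symmetries. A general $X_w$ is an iterated bundle whose fibers are indexed by tight permutations, and we next recover the shape of this tower from the quadratic relations. Finally, we determine how the fibers are attached to each other. Section~\ref{sec:KM} proves Theorem~\ref{thm:KM} using torsion in symplectic $K$-theory.

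\section{Examples of Theorem~\ref{thm:main}}\label{sec:examples}

\begin{example}
The $24$ Schubert varieties in $\Fl_4$ fall into $14$ isomorphism classes \cite{RS21}. Hence they have exactly $14$ homotopy types.
\end{example}

\begin{example}
Let $w=35412$, so that $w^{-1}=45132$ and $w^*=45213$. The singular varieties $X_w$ and $X_{w^{-1}}$ have isomorphic Bruhat posets, and hence the same Betti numbers. They are not homotopy equivalent, since $w$ is indecomposable and $w^{-1}\notin\{w,w^*\}$.
\end{example}

\begin{example}\label{ex:swap}
The variety $X_{231}$ is the Hirzebruch surface $\Sigma_1$, with cohomology ring
\[
\Z[\om_1,\om_2]/(\om_1^2,\ \om_2^2-\om_1\om_2).
\]
This ring has an automorphism that fixes $\om_2$ and exchanges the Schubert class $\om_1$ with $2\om_2-\om_1$. So the ring does not determine the Schubert basis, even up to signs. It does not even determine the subring coming from the base of the ruling.
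\end{example}

\begin{example}
Rational coefficients do not suffice, since $X_{231}$ and $X_{2143}=\bP^1\times\bP^1$ have isomorphic rational cohomology rings. The theorem fails in type $C_2$, where $\Sigma_2$ is a Schubert variety diffeomorphic to $\bP^1\times\bP^1$. It also fails for partial flag varieties, since $\Fl(1,2;4)$ and $\Fl(1,3;4)$ are diffeomorphic and not isomorphic.
\end{example}

\section{Preliminaries}\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$ and $(r,t]=\{r+1,\dots,t\}$. Let $W=S_n$, with simple reflections $s_i$ for $i\in S=[n-1]$. For $u\in W$, put
\[
\Des(u)=\{i: us_i<u\},\qquad \supp(u)=\{i: s_i\leq u\}=\{i: u([i])\neq[i]\}.
\]
For $J\subseteq S$, let $u=u^Ju_J$ be the factorization with $u_J$ in the parabolic subgroup $W_J$ and $u^J$ in the set $W^J$ of minimal coset representatives.

We use the following properties of Bruhat order \cite[Chapter 2]{BB}. The map $u\mapsto u^J$ preserves order, and $W^J$ is graded by length. If $ws_i<w$, then $u\leq w$ if and only if $us_i\leq w$. This statement and its left-handed version are called the \emph{lifting property}.

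A permutation is \emph{bigrassmannian} if it and its inverse each have exactly one descent. These are the permutations $u(i,p,q)$, for $1\leq p\leq i$ and $1\leq q\leq n-i$, that add $q$ to each element of $(i-p,i]$, subtract $p$ from each element of $(i,i+q]$, and fix everything else. The length of $u(i,p,q)$ is $pq$ and its descent is $i$. The next lemma is from \cite{LS}. Reiner, Woo, and Yong used it to present the cohomology of $X_w$ \cite{RWY}.

\begin{lemma}[Lascoux--Sch\"utzenberger]\label{lem:LS}
Every minimal element of $\{u\in W:u\not\leq w\}$ is bigrassmannian.
\end{lemma}

We grade cohomology by half the topological degree. The ring $H_n=H^*(\Fl_n;\Q)$ is the quotient of $\Q[x_1,\dots,x_n]$ by the symmetric polynomials of positive degree, where $x_j=-c_1(E_j/E_{j-1})$. Put $\om_i=x_1+\dots+x_i$, so that $\om_0=\om_n=0$. The group $W$ acts by $gx_j=x_{g(j)}$, and it has no invariants in positive degree. The divided differences $\partial_i=(1-s_i)/(x_i-x_{i+1})$ also act on $H_n$.

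We write $x_A$ for the variables indexed by a set $A$, and $\sigma_\lambda$ and $P_d$ for Schur polynomials and power sums. If $\rho$ is a rectangular partition, then $\rho^-$ denotes $\rho$ with its corner box removed. The following facts are classical \cite{Fulton,Mac}.

\begin{prop}\label{prop:classical}
The Schubert classes $\xi_u$, for $u\in W$, form a basis of $H^*(\Fl_n;\Z)$. Moreover:
\begin{enumerate}
\item Restriction to $H^*(X_w;\Z)$ is surjective, and its kernel is spanned by the $\xi_u$ with $u\not\leq w$.
\item We have $\partial_i\xi_u=\xi_{us_i}$ if $i\in\Des(u)$, and $\partial_i\xi_u=0$ otherwise. Also $w_0\xi_u=(-1)^{\ell(u)}\xi_{u^*}$.
\item \textup{(Monk's rule.)} The product $\om_i\xi_u$ is the sum of the classes $\xi_{u(j\,k)}$ over all transpositions with $j\leq i<k$ and $\ell(u(j\,k))=\ell(u)+1$.
\item The classes $\xi_u$ with $\Des(u)\subseteq\{i\}$ are the $\sigma_\lambda(x_{[i]})$ with $\lambda$ inside the $i\times(n-i)$ rectangle, and $\sigma_\lambda(x_{[i]})=0$ for other $\lambda$. The permutation $u(i,p,q)$ corresponds to the rectangle with $p$ rows and $q$ columns.
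\end{enumerate}
\end{prop}

Let $I_w\subseteq H_n$ be the ideal spanned by the $\xi_u$ with $u\not\leq w$. Then $w_0I_w=I_{w^*}$. Since $s_i=1-(x_i-x_{i+1})\partial_i$, an ideal stable under $\partial_i$ is stable under $s_i$. So the lifting property shows that $W_{\Des(w)}$ preserves $I_w$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The implications $(5)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are immediate. This section proves $(4)\Rightarrow(5)$.

\subsection{Tight permutations: the ideal $I_w$ determines the order of the variables}

\begin{defn}
A permutation $w\in S_n$ is \emph{tight} if $u\leq w$ for every $u\in S_n$ with $\ell(u)\leq2$.
\end{defn}

\begin{prop}\label{prop:tight}
Let $w,w'\in S_n$ be tight, and suppose that $gI_{w'}=I_w$ for some $g\in S_n$. Then either $g\in W_{\Des(w)}$ and $w'=w$, or $gw_0\in W_{\Des(w)}$ and $w'=w^*$.
\end{prop}

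We need three lemmas. A \emph{bigrassmannian class} is a class $\xi_u$ with $u$ bigrassmannian.

\begin{lemma}\label{lem:hook}
Let $A\subset[m]$ have $a$ elements, and let $\rho$ be a rectangle of area $d\geq3$ inside $a\times(m-a)$. If $\sigma_\rho(x_A)\in H_m$ is a linear combination of bigrassmannian classes, then $A=[a]$ or $A=(m-a,m]$.
\end{lemma}

\begin{proof}
The power sum $P_d$ is the alternating sum of the Schur functions of hooks of size $d$. If $2\leq i\leq m-2$ and $3\leq d\leq m-1$, then some non-rectangular hook of size $d$ fits inside $i\times(m-i)$. Therefore
\begin{equation}\label{eq:hook}
P_d(x_{[i]})\text{ involves a non-bigrassmannian class when }2\leq i\leq m-2\text{ and }3\leq d\leq m-1.
\end{equation}
Recall also that $x_j^m=0$ in $H_m$. Put $f(B)=\sigma_\rho(x_B)\neq0$ for each $a$-element set $B$. Call $i$ a \emph{boundary} if exactly one of $i,i+1$ lies in $A$. Suppose that there are at least two boundaries.

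Assume first that there are boundaries $i,i'$ with $|i-i'|\geq2$. Then $2\leq a\leq m-2$. The operator $(1-s_i)(1-s_{i'})$ kills every bigrassmannian class, so it kills $f(A)$. Applying all of $S_m$ to this identity shows that
\[
\delta_{jk}=f(B)-f\bigl((B\setminus\{j\})\cup\{k\}\bigr)
\]
is the same for all $B$ that contain $j$ and not $k$. With $\delta_{jj}=0$, it follows that $\delta_{jk}+\delta_{kl}=\delta_{jl}$. Hence $\delta_{jk}=\phi_j-\phi_k$, where $\phi_j=\frac1m\sum_k\delta_{jk}$. The class $\phi_j$ is invariant under the stabilizer of $j$, so $\phi_j=cx_j^d$, with $c$ independent of $j$. Now $f(B)-cP_d(x_B)$ is independent of $B$, so it is $S_m$-invariant and therefore zero. Thus $\sigma_\rho(x_{[a]})=cP_d(x_{[a]})$. This forces $d\leq m-1$ and contradicts \eqref{eq:hook}.

Otherwise the boundaries are exactly $i$ and $i+1$ for some $i$. Then $A$ or its complement is $\{i+1\}$, and
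\[
\pm f(A)=x_{i+1}^d=P_d(x_{[i+1]})-P_d(x_{[i]}).
\]
So $d\leq m-1$ and $m\geq4$. The two terms on the right have no Schubert class in common, and \eqref{eq:hook} applies to at least one of them. This is again a contradiction.
\end{proof}

In the next two lemmas, $K=\{r+1,\dots,t-1\}$ is a nonempty interval in $S$. The group $W_K$ permutes $(r,t]$, and we identify it with $S_m$ for $m=t-r$.

\begin{lemma}\label{lem:graded}
The span $G^k\subseteq H_n$ of the classes $\xi_u$ with $\ell(u^K)\geq k$ is $W_K$-stable. As a $W_K$-module, $G^k/G^{k+1}$ is a direct sum of copies of $H_m$ indexed by the $v\in W^K$ of length $k$. For $y\in W_K$, the class $\xi_{vy}$ corresponds to $\xi_y$ in the copy indexed by $v$.
\end{lemma}

\begin{proof}
This identification commutes with $\partial_j$ for $j\in K$. In Monk's rule for $\om_j\xi_{vy}$, the transpositions outside $W_K$ contribute terms in $G^{k+1}$, and those in $W_K$ give Monk's rule in $H_m$. So it also commutes with multiplication by $x_j-x_{j+1}=2\om_j-\om_{j-1}-\om_{j+1}$, and hence with $s_j$.
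\end{proof}

\begin{lemma}\label{lem:unique}
Let $u=u(i,p,q)$ with $i\in K$, and put $a=i-r$ and $b=t-i$. Then $u_K=u(i,\min(p,a),\min(q,b))$. If $u\notin W_K$, then no other bigrassmannian permutation with descent in $K$ has the same length and the same factor $u^K$.
\end{lemma}

\begin{proof}
The permutation $u^K$ is obtained by sorting the entries of $u$ in positions $(r,t]$, which gives the formula for $u_K$. If $p\leq a$ and $q>b$, then $u^K=u(t,p,q-b)$. If $p>a$ and $q\leq b$, then $u^K=u(r,p-a,q)$. If $p>a$ and $q>b$, then $u^K$ has descents at both $r$ and $t$, and its smallest non-fixed point is $i-p+1$, which it increases by $q$. In each case $u^K$ and $pq$ determine $(i,p,q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
If $g\in W_{\Des(w)}$, then $I_{w'}=I_w$ and $w'=w$. The hypotheses are preserved when $(g,w')$ is replaced by $(gw_0,w'^*)$. So it suffices to prove the following claim, and then to apply it to both $g$ and $gw_0$:
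\begin{equation}\label{eq:claim}
\text{if }\supp(g)\not\subseteq\Des(w),\text{ then }\supp(g)=S\text{ and }\supp(gw_0)\neq S.
\end{equation}

Let $J=\supp(g)$ and $Y=\{u:u^J\leq w\}$. The set $Y$ is a lower order ideal and a union of cosets $vW_J$. It strictly contains $[e,w]$, because $J\not\subseteq\Des(w)$. Let $I_Y$ be the ideal spanned by the $\xi_u$ with $u\notin Y$. By Proposition~\ref{prop:classical}(2), it is the largest subspace of $I_w$ stable under all $\partial_j$ with $j\in J$. In particular it is $W_J$-stable. Define $Y'$ from $w'$ in the same way. Then $I_{Y'}=gI_{Y'}\subseteq I_w$, so $I_{Y'}\subseteq I_Y$. By symmetry, $Y=Y'$.

We work in $\bar H=H_n/I_Y$, which has the basis $\{\xi_u:u\in Y\}$. Let $d$ be the least length of an element of $Y\setminus[e,w]$. This is the lowest degree of $I_w/I_Y$, so it is the same for $w'$. The elements of length $d$ in $Y\setminus[e,w]$ are minimal in $W\setminus[e,w]$. They are therefore bigrassmannian, and their descents lie in $J$. Tightness gives $d\geq3$. The same holds for $w'$.

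Choose a connected component $K=\{r+1,\dots,t-1\}$ of $J$ containing one of these descents. After conjugating everything by $w_0$ if necessary, we may assume that $K=S$ or $t<n$. Let $\cM$ be the set of $u\in Y\setminus[e,w]$ of length $d$ with descent in $K$, and let $U\subseteq\bar H$ be the span of their classes. Define $\cM'$ and $U'$ from $w'$.

For $j\in J$, an element of $\bar H$ is fixed by $s_j$ exactly when it is killed by $\partial_j$, since $\partial_js_j=-\partial_j$. Hence $U$ is the space of $W_{J\setminus K}$-invariants in the degree $d$ part of $I_w/I_Y$, and similarly for $U'$. Replacing $g$ by its component in $W_K$, which changes nothing if $K=S$, we obtain
\[
gU'=U\neq0,\qquad\supp(g)=K.
\]
For $v\in W^K$, let $U_v\subseteq H_m$ be spanned by the $\xi_{u_K}$ with $u\in\cM$ and $u^K=v$, and define $U'_v$ similarly. Lemma~\ref{lem:graded} gives
\begin{equation}\label{eq:gr}
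gU'_v=U_v\quad\text{for all }v\in W^K.
\end{equation}

\smallskip\noindent
\emph{Case 1: some $u\in\cM'$ lies in $W_K$.}
Let $r+b$ be its descent and $\rho$ its rectangle. By \eqref{eq:gr} with $v=e$ and Lemma~\ref{lem:hook}, the set $g((r,r+b])$ is an initial or final segment of $(r,t]$. It is not initial, since $r+b\in\supp(g)$. So it equals $B=(i,t]$, where $i=t-b$. If $K=S$, then $gw_0$ preserves $B$, and \eqref{eq:claim} holds.

Suppose instead that $t<n$. Put $A=(r,i]$ and $a=|A|$. The element $g\xi_u\in U$ is fixed by $W_{K\setminus\{i\}}$, so in $\bar H$ we have
\begin{equation}\label{eq:case1}
\sigma_\rho(x_{[r]\cup B})=\sum_\kappa c_\kappa\,\sigma_\kappa(x_{[i]}),
\end{equation}
where $\kappa$ runs over rectangles of area $d$. Let $z$ be the longest element of $s_tW_K$. Then $z\in Y$, because $z^J=s_t\leq w$. So we may restrict \eqref{eq:case1} to
\[
X_z=\{E_\bullet: F_{t-1}\subset E_t,\text{ and }E_j=F_j\text{ for }j\leq r\text{ and for }j>t\}.
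\]
This is the flag bundle of $E_t/F_r$ over $\bP^1$. On it we have $x_1=\dots=x_r=0$, $\om_t^2=0$, and $\prod_{j\in A\cup B}(1+x_j)=1+\om_t$. By the Leray--Hirsch theorem, the classes $\sigma_\lambda(x_A)$ and $\om_t\sigma_\lambda(x_A)$, for $\lambda$ inside $a\times b$, are linearly independent.

Let $\mu$ be the transpose of $\rho$, which lies inside $a\times b$. The left side of \eqref{eq:case1} restricts to
\[
(-1)^d\bigl(\sigma_\mu(x_A)-\om_t\,\sigma_{\mu^-}(x_A)\bigr).
\]
For the right side, the complete and elementary symmetric polynomials satisfy
\[
h_k(x_A)=(-1)^k\bigl(e_k(x_B)-\om_te_{k-1}(x_B)\bigr).
\]
Thus $h_{b+1}(x_A)=\om_th_b(x_A)$, and $h_k(x_A)=0$ for $k>b+1$. If $\kappa$ has $p$ rows and $q>b$ columns, the Jacobi--Trudi formula gives $\sigma_\kappa(x_A)=h_q(x_A)^p$, which vanishes unless $\kappa=(b+1)$. If $\kappa$ has more than $a$ rows, then $\sigma_\kappa(x_A)=0$. Comparing the terms divisible by $\om_t$ gives $\mu^-=(b)$. Since $\mu$ is a rectangle with at most $b$ columns, this forces $\mu=(1,1)$, contradicting $d\geq3$.

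\smallskip\noindent
\emph{Case 2: no element of $\cM'$ lies in $W_K$.}
We show that this cannot happen. Choose $u=u(i,p,q)\in\cM'$, and put $v=u^K\neq e$, $A=(r,i]$ and $B=(i,t]$. By \eqref{eq:gr} and Lemma~\ref{lem:unique}, we have $u\in\cM$, and $g$ preserves the line through $\xi_{u_K}\in H_m$.

The transpositions fixing $\xi_{u_K}$ are exactly those in $S_A\times S_B$, since adjoining any other one generates $S_m$. So $g$ preserves the partition $\{A,B\}$. As $i\in\supp(g)$, it exchanges $A$ and $B$, and $|A|=|B|=a$. In $H_m$, exchanging $A$ and $B$ transposes Schur polynomials up to sign. So the rectangle of $u_K$ is a square. Since $u\notin W_K$, Lemma~\ref{lem:unique} gives $p,q\geq a$ and $d>a^2$. As in Case 1,
\begin{equation}\label{eq:case2}
g\xi_u=\sum_y c_y\,\xi_y\quad\text{in }\bar H,
\end{equation}
where $y$ runs over the elements of $\cM$ with descent $i$.

Let $\pi$ be the divided difference operator of the permutation $u(i,a,a)\in W_K$. It acts on $\bar H$ and commutes with multiplication by $\om_r$ and $\om_t$. On an $(S_A\times S_B)$-invariant $f$ it is the Gysin map
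\[
\pi f=\sum_{h\in W_K/(S_A\times S_B)}h\Bigl(f\Big/\prod_{j\in A,\,k\in B}(x_j-x_k)\Bigr),
\]
so $\pi(gf)=(-1)^a\pi f$. If $\Des(y)=\{i\}$, then $\pi\xi_y=\xi_{y^K}$ when the partition of $y$ contains $a\times a$, and $\pi\xi_y=0$ otherwise.

Apply $\pi$ to \eqref{eq:case2}. By Lemma~\ref{lem:unique}, we get $c_u=(-1)^a$, and $c_y=0$ for every other $y$ whose rectangle contains $a\times a$. Next put $\eta=2\om_i-\om_r-\om_t$, so that $g\eta=-\eta$. If a rectangle does not contain $a\times a$, adding one box does not change this. So $\pi(\eta\xi_y)=0$ for the remaining $y$. Multiplying \eqref{eq:case2} by $\eta$ and applying $\pi$ gives $-\pi(\eta\xi_u)=\pi(\eta\xi_u)$. That is,
\begin{equation}\label{eq:parity}
(\om_r+\om_t)\,\xi_v=2\,\pi(\om_i\xi_u)\quad\text{in }\bar H.
\end{equation}

Let $L=S\setminus\{r,t\}$. Then $v\in W^L$, and $v\leq w$ because $v<u$. So $v\leq w^L$. Suppose that $v=w^L$, and choose $k$ with $s_kv<v$. Then $s_kw<w$ and $s_ku<u$. The minimality of $u$ gives $s_ku\leq w$, and the lifting property gives $u\leq w$, which is false. Hence some $v'=v(j\,k)\in W^L$, with $j<k$, covers $v$ and satisfies $v'\leq w$.

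The coefficient of $\xi_{v'}$ on the left of \eqref{eq:parity} is $1$ or $2$, and on the right it is even. So it is $2$ on both sides. The left side then shows that $j\leq r$ and $k>t$, so $v$ and $v'$ take the same set of values on $(r,t]$. The right side shows that $v'$ is $(u\cdot(i,\,i+q+1))^K$ or $(u\cdot(i-p,\,i+1))^K$. Since $p,q\geq a$, each of these two transpositions moves exactly one element of $(r,t]$. So the two sets of values differ, a contradiction.
\end{proof}

\subsection{General permutations: the ring determines the shape of a tower}\label{sec:tower}

Now let $w$ be arbitrary. Put $R=H^*(X_w;\Q)$, $\Lambda=H^2(X_w;\Z)$ and $V=\Lambda\otimes\Q$. The classes $\om_i$ with $i\in\supp(w)$ form a basis of $\Lambda$, and the other $\om_i$ vanish.

\begin{defn}
For $i,j\in\supp(w)$ with $|i-j|=1$, write $i\to j$ if $s_is_j\leq w$. At least one of $i\to j$ and $j\to i$ holds. Write $i\Rightarrow j$, and call this an \emph{arrow}, if only the first holds. The \emph{pieces} of $w$ are the maximal intervals in $\supp(w)$ that contain no arrow. The arrows make the set of pieces into an oriented graph $\Gamma$, whose underlying graph is a disjoint union of paths. Write $C\prec D$ if there is a nontrivial directed path from $C$ to $D$.

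A \emph{source} is a piece with no incoming arrow. A \emph{satellite} is a piece with exactly one incoming arrow, which starts at a one-element source. Let $\cF$ be the set of sources and satellites. A \emph{cluster} consists of a source together with its satellites.
\end{defn}

When $X_w$ is toric, $\Gamma$ is the graph of \cite{LMP} with its orientation reversed.

If $i\Rightarrow j$, then every $s_i$ precedes every $s_j$ in a reduced word for $w$. Commuting letters therefore gives a reduced factorization $w=\prod_Cw_C$, in any order compatible with $\prec$. Each $w_C\in W_C\cong S_{|C|+1}$ is tight.

Let $\cQ\subseteq\Sym^2V$ be the space of quadratic relations of $R$. Monk's rule gives $\om_j^2=\sum_{i\to j}\xi_{s_is_j}$. For $i\neq j$, it gives $\om_i\om_j=\xi_{s_is_j}+\xi_{s_js_i}$ if $|i-j|=1$, and $\om_i\om_j=\xi_{s_is_j}$ otherwise. So $\om_j^2=0$ exactly when $\{j\}$ is a source, and $\cQ$ has the basis
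\[
\Theta_C=\sum_{j\in C}\om_j^2-\sum_{j,\,j+1\in C}\om_j\om_{j+1}-\sum_{i\Rightarrow j,\ j\in C}\om_i\om_j\qquad(C\in\Gamma).
\]

We now complete squares, as Choi, Masuda, and Murai did for Bott manifolds \cite{CMM}. Put
\[
\beta_j=2\om_j-\sum_{i\to j}\om_i,\qquad V_C=\operatorname{span}\{\beta_j:j\in C\}.
\]
Let $C=(c,c+m]$. Put $\zeta^-=\om_c$ if $c\Rightarrow c+1$, and $\zeta^-=0$ otherwise. Put $\zeta^+=\om_{c+m+1}$ if $c+m+1\Rightarrow c+m$, and $\zeta^+=0$ otherwise. When one piece is under discussion, we renumber its elements as $1,\dots,m$. Then
\begin{equation}\label{eq:zeta}
\om_j=\bom_j+\zeta_j,\qquad\zeta_j=\frac{(m+1-j)\zeta^-+j\zeta^+}{m+1},
\end{equation}
where $\bom_1,\dots,\bom_m\in V_C$ are the fundamental weights of the root system of type $A_m$ with simple roots $\beta_1,\dots,\beta_m$. Moreover $\Theta_C=Q_C-N_C$, where
\begin{equation}\label{eq:square}
Q_C=\sum_{j=1}^m\bom_j^2-\sum_{j=1}^{m-1}\bom_j\bom_{j+1},\qquad
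N_C=\frac{m(\zeta^-)^2+2\zeta^-\zeta^++m(\zeta^+)^2}{2(m+1)}.
\end{equation}
The form $Q_C$ is positive definite on $V_C^*$. By \eqref{eq:zeta} and induction along $\prec$, we have $V=\bigoplus_CV_C$. For a set $Z$ of pieces, put $V_Z=\bigoplus_{C\in Z}V_C$. If $Z$ is a lower order ideal, then $V_Z$ is spanned by the $\om_j$ with $j\in\bigcup Z$.

We use primes for the objects attached to a second permutation $w'$.

\begin{prop}\label{prop:tower}
Identify $H^*(X_w;\Z)$ with $H^*(X_{w'};\Z)$ by a graded ring isomorphism. Then the pieces of $w$ can be identified with those of $w'$ so that:
\begin{enumerate}
\item $V_C=V'_C$, and $Q_C$ is proportional to $Q'_C$, for every $C$;
\item $\cF=\cF'$, and the two partitions into clusters agree;
\item every $D\notin\cF$ has the same predecessors under $\prec$ and $\prec'$.
\end{enumerate}
\end{prop}

Example~\ref{ex:swap} shows that the source of a cluster need not be preserved.

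\begin{lemma}\label{lem:fibration}
Let $Z\subseteq\Gamma$ be a lower order ideal. Write $w=w_Z\tilde w$, where $w_Z=\prod_{C\in Z}w_C$, and let $R_Z\subseteq R$ be the subalgebra generated by $V_Z$. Then $R$ is free over $R_Z$, and
\[
R_Z\cong H^*(X_{w_Z};\Q),\qquad R/(V_Z)\cong H^*(X_{\tilde w};\Q).
\]
These isomorphisms preserve $\om_j$ for $j\in\bigcup Z$ and for $j\notin\bigcup Z$, respectively.
\end{lemma}

\begin{proof}
Forget the subspaces $E_j$ with $j\notin\bigcup Z$. This map is an embedding on $X_{w_Z}$, where those subspaces are constant. Since $w_Z$ and $\tilde w$ have disjoint supports, it makes $X_w$ a locally trivial bundle over $X_{w_Z}$ with fiber $X_{\tilde w}$ \cite[Theorem 3.3]{RS16}. Now apply the Leray--Hirsch theorem.
\end{proof}

For $\gamma\in V^*$ and $\Theta\in\Sym^2V$, let $d_\gamma\Theta\in V$ be the derivative of $\Theta$ in the direction $\gamma$. For $\Theta=\sum_Ct_C\Theta_C$, write $t_j=t_C$ when $j\in C$. Then
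\begin{equation}\label{eq:derivative}
d_\gamma\Theta=\sum_i\Bigl(t_i\,\gamma(\beta_i)-\sum_{j:\,i\Rightarrow j}t_j\,\gamma(\om_j)\Bigr)\om_i .
\end{equation}

Call a nonzero subspace $U\subseteq V$ \emph{basic} if $R$ is free over the subalgebra $\Q[U]$ generated by $U$, and $\cQ\cap\Sym^2U$ is spanned by one form that is positive definite on $U^*$. This notion depends only on the graded ring $R$.

\begin{lemma}\label{lem:basic}
If $C$ is a source, then $V_C$ is basic. Every basic subspace equals $V_D$ for some $D\in\cF$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:fibration}. Let $U$ be basic, with form $\Theta=\sum t_C\Theta_C$. Since $\Theta$ is positive semidefinite on $V^*$, all $t_C$ are nonnegative. For the same reason, if $t_i=0$ and $i\Rightarrow j$, then $t_j=0$. So $Z=\{C:t_C>0\}$ is a lower order ideal, and $U\subseteq V_Z$. The set $Z$ is connected. Otherwise $\Theta$ would be a sum of two nonzero semidefinite relations in disjoint variables, both lying in $\Sym^2U$.

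Thus the matrix of $\Theta$ on $V_Z^*$ is semidefinite and indecomposable, with nonpositive off-diagonal entries. Its kernel has dimension at most one \cite[Proposition 2.6]{Hum}. If the kernel is zero, then $U=V_Z$. This space supports $|Z|$ independent relations, so $Z$ is a single source.

Otherwise $U$ is a hyperplane in $V_Z$, cut out by some $\gamma\in V^*$ with $d_\gamma\Theta=0$. The $\Q[U]$-module $R_Z$ is a direct summand of $R$, so it is free. The relation $\sum_{C\in Z}\Theta_C$ is positive definite on $V_Z^*$, so $R_Z/(U)$ has dimension two. Therefore
\begin{equation}\label{eq:ranktwo}
R_Z\text{ is free over }\Q[U]\text{ with basis }1,y,\quad\text{for any }y\in V_Z\setminus U.
\end{equation}
It follows that the degree two part of $R_Z$ has dimension
\[
(\dim\Sym^2U-1)+\dim U=\dim\Sym^2V_Z-2.
\]
So $Z$ consists of two pieces $C$ and $D$, joined by an arrow starting at some $k\in C$. By \eqref{eq:derivative}, $U$ is spanned by the $\beta_i$ with $i\in C\cup D$ and $i\neq k$. If $C=\{k\}$, then $D$ is a satellite and $U=V_D$.

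Suppose that $m=|C|\geq2$. Then $R_{\{C\}}$ is a quotient of $H_{m+1}$. Reversing the diagram if necessary, we may take $y=\om_k=x_1$, and then $z_j=x_j+y/m$ lies in $U$ for $2\leq j\leq m+1$. The relations $P_2=P_3=0$ become
\[
\Bigl(1+\frac1m\Bigr)y^2=-\sum_jz_j^2,\qquad
\Bigl(1+\frac1m\Bigr)\Bigl(1+\frac2m\Bigr)y^3=-\sum_jz_j^3 .
\]
So $y^2$ and $y^2\cdot y$ both lie in $\Q[U]$, and \eqref{eq:ranktwo} forces $\om_k^2=0$. This is false, since $m\geq2$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $D\notin\cF$, and let $E\neq D$ be a piece. Then $E\not\prec D$ if and only if some $\Theta\in\cQ$ satisfies $\Theta-Q_D\in\Sym^2V_{\Gamma\setminus\{D,E\}}$.
\end{lemma}

\begin{proof}
If $E\not\prec D$, take $\Theta=\Theta_D$. For the converse, we first make an observation.
\begin{itemize}
\item[$(*)$] Suppose that $\sum t_C\Theta_C\in\Sym^2V_{\Gamma\setminus\{G\}}$. If $k\Rightarrow j$, where $k\notin G$ and $j$ lies in a piece $\succeq G$, then $t_j=0$.
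\end{itemize}
Indeed, define $\gamma$ by $\gamma(\beta_i)=1$ for $i\in G$ and $\gamma(\beta_i)=0$ otherwise. By \eqref{eq:zeta}, $\gamma(\om_i)$ is positive if $i$ lies in a piece $\succeq G$, and is zero otherwise. If there is a second arrow $k\Rightarrow j'$, then $\{k\}$ is a source separating $j'$ from $G$, so $\gamma(\om_{j'})=0$. Hence the coefficient of $\om_k$ in \eqref{eq:derivative} is $-t_j\gamma(\om_j)$, and it must vanish.

Now suppose that $E\prec D$ and that $\Theta=\sum t_C\Theta_C$ is as in the statement. Applying $(*)$ to $\Theta-\Theta_D$ with $G=D$ gives $t_D=1$. Applying it to $\Theta$ with $G=E$ shows that every arrow into $D$ starts in $E$. So there is exactly one such arrow $i\Rightarrow j$. Since $D\notin\cF$, the piece $E$ is not a one-element source, so no other arrow starts at $i$.

Take the coefficient of $\om_i$ in \eqref{eq:derivative}, for all $\gamma$ vanishing on $V_{\Gamma\setminus\{E\}}$. With \eqref{eq:zeta}, this gives
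\[
t_E\,\beta_i=\frac{|D|}{|D|+1}\,\bom_i .
\]
So $t_E\neq0$, and $|E|=1$ because $\beta_i$ and $\bom_i$ are proportional. Then $E$ has an incoming arrow, and $(*)$ gives $t_E=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
We prove (1) by induction. Suppose that a lower order ideal $Z\subsetneq\Gamma$, possibly empty, has been identified with a lower order ideal of $\Gamma'$ so that (1) holds on it. Put $T=V_Z=V'_Z$. By Lemma~\ref{lem:fibration}, we may apply Lemma~\ref{lem:basic} to $R/(T)$ using either $w$ or $w'$. The basic subspaces of $V/T$ are thus the images of the $V_D$ for $D$ in a nonempty set $Z_1$, and also the images of the $V'_{D'}$ for $D'$ in a set $Z_1'$. This identifies $Z_1$ with $Z'_1$. The set $Z_1$ contains all sources of $\Gamma\setminus Z$, and its other members are satellites there. So $Z\cup Z_1$ is a lower order ideal in $\Gamma$, and likewise in $\Gamma'$.

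Fix $D\in Z_1$, and let $T_1\subseteq V$ be the preimage of the sum of the other basic subspaces. Then $T_1=V_{(Z\cup Z_1)\setminus\{D\}}$, and the same holds for $w'$. There is $\Theta\in\cQ$ with
\[
\Theta-Q_D\in\Sym^2T_1,\qquad\Theta\equiv Q_D\pmod T.
\]
If $D$ is a source of $\Gamma\setminus Z$, take $\Theta_D$. If it is a satellite of $\{k\}$ there, add a suitable multiple of $\Theta_{\{k\}}$. Construct $\Theta'$ from $w'$ in the same way.

Modulo $T$, both $\Theta$ and $\Theta'$ span the line of relations of the same basic subspace. So $\Theta-c\Theta'\equiv0\pmod T$ for some $c\neq0$. The $\Theta_C$ with $C\notin Z$ remain independent modulo $T$, so $\Theta-c\Theta'\in\Sym^2T$. As $\gamma$ ranges over the annihilator of $T_1$, the vectors $d_\gamma\Theta=c\,d_\gamma\Theta'$ therefore fill out both $V_D$ and $V'_D$. So $V_D=V'_D$, and then $Q_D=cQ'_D$. This completes the induction.

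For (2), note that $Q_D\in\cQ$ exactly when $N_D$ vanishes in $R$. By \eqref{eq:square} and the positivity of Monk's rule, this happens exactly when $D\in\cF$. So $\cF=\cF'$. Next, $Z\subseteq\cF$ is a union of clusters if and only if
\[
\Lambda\cap V_\cF=(\Lambda\cap V_Z)\oplus(\Lambda\cap V_{\cF\setminus Z}).
\]
Necessity is clear. For sufficiency, let $k\Rightarrow j$ be the arrow into a satellite of size $m$. The component of $\om_j$ in $V_{\{k\}}$ is $\frac m{m+1}\om_k\notin\Lambda$, so $Z$ cannot separate the satellite from $\{k\}$. This proves (2). Part (3) follows from (1) and Lemma~\ref{lem:order}.
\end{proof}

\subsection{Gluing the pieces: the ring determines the equivalence class of $w$}

It remains to recover each $w_C$, together with the ends of $C$ at which its neighbors are attached. For incoming arrows we use the following first-order form of the relations.

\begin{lemma}\label{lem:firstorder}
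Let $C$ be a maximal piece of a lower order ideal $Z$. Put $m=|C|$, $T=V_{Z\setminus\{C\}}$ and $\bar x_j=\bom_j-\bom_{j-1}$, where $\bom_0=\bom_{m+1}=0$. Suppose that $u(r,p,q)\not\leq w_C$ in $S_{m+1}$. Let $\rho$ be its rectangle, and put $i=r+q-p$. Then in $R_Z$,
\[
\sigma_\rho(\bar x_1,\dots,\bar x_r)+\zeta_i\,\sigma_{\rho^-}(\bar x_1,\dots,\bar x_r)\in(T)^2 .
\]
\end{lemma}

\begin{proof}
Write $C=(c,c+m]$ and compute on $X_{w_Z}\subseteq\Fl_n$. There $\sigma_\rho(x_1,\dots,x_{c+r})=0$, since $u(c+r,p,q)\not\leq w_Z$. The classes $x_1,\dots,x_c$ lie in $T$ and have sum $\zeta^-$. Also $x_{c+j}=\bar x_j+\theta$ with $\theta=(\zeta^+-\zeta^-)/(m+1)\in T$. Expand to first order in $T$. The first $c$ variables contribute $\zeta^-\sigma_{\rho^-}$. By the bialternant formula, the sum of the partial derivatives of $\sigma_\rho$ in $r$ variables is $(r+q-p)\sigma_{\rho^-}$. So the shift by $\theta$ contributes $i\theta\sigma_{\rho^-}$. Finally, $\zeta^-+i\theta=\zeta_i$.
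\end{proof}

Replacing $w$ by $w^*$ shows that the lemma also holds when $C$ is numbered from right to left. This replaces $w_C$ by $w_C^*$ and exchanges $\zeta^-$ with $\zeta^+$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (4), and identify the pieces as in Proposition~\ref{prop:tower}. In each cluster whose source in $\Gamma$ differs from its source in $\Gamma'$, exchange these two pieces. Call the resulting permutation $\tau$. Two exchanged pieces are adjacent, and each has one element.

The predecessors of a piece $D\notin\cF$ form a lower order ideal for both orders. If this ideal meets a cluster, it contains both sources of the cluster. So it is $\tau$-stable. Hence $\tau$ is an isomorphism of posets, and therefore of their Hasse diagrams $\Gamma$ and $\Gamma'$.

For each piece $C$ of $w$, we will find an isomorphism of paths from $C$ to the piece $\tau(C)$ of $w'$ such that:
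\begin{enumerate}
\item[(a)] it carries $w_C$ to $w'_{\tau(C)}$;
\item[(b)] for every neighbor $D$ of $C$, it carries the end adjacent to $D$ to the end adjacent to $\tau(D)$.
\end{enumerate}
These maps glue to an adjacency-preserving bijection $\supp(w)\to\supp(w')$ that carries $w$ to $w'$. It matches the maximal intervals of the two supports by translations or reflections, which proves (5).

Some isomorphism of paths satisfies (b), and if (b) holds for one neighbor then it holds for all. If $|C|\leq2$, then $w_C$ and $w'_{\tau(C)}$ are longest elements by tightness, so (a) is automatic. From now on let $m=|C|\geq3$, so that $\tau(C)=C$.

\smallskip\noindent
\emph{The fiber.}
Let $Z=\cF\cup\{E:E\preceq C\}$ and $T=V_{Z\setminus\{C\}}$. For both orders, $Z$ is a lower order ideal in which $C$ is maximal. By Lemma~\ref{lem:fibration}, the ring $R_Z/(T)$ is the cohomology of both $X_{w_C}$ and $X_{w'_C}$.

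By \eqref{eq:zeta}, the lattice $\Lambda\cap V_C$ is the weight lattice of $A_m$ if $C$ is a source, and is the root lattice otherwise. Give $V_C$ the inner product defined by $Q_C$. In the root lattice, the shortest vectors are the $m(m+1)$ roots. In the weight lattice, they are the $2(m+1)$ vectors $\pm\bar x_j$, and the roots are the sums of two distinct shortest vectors at an acute angle. As $m\geq3$, the two counts differ. So the $\beta_j$ and the $\beta'_j$ are two bases of the same root system.

We can therefore number the piece $C$ of $w'$ along its path so that $\beta'_j=g\beta_j$ for some $g\in S_{m+1}$. Then $gI_{w'_C}=I_{w_C}$. Apply Proposition~\ref{prop:tight}, and reverse the numbering for $w'$ if the second alternative holds. We obtain
\begin{equation}\label{eq:fiber}
w'_C=w_C,\qquad\beta'_j=\epsilon h\beta_j,\qquad\text{where }\epsilon=\pm1\text{ and }h\in W_{\Des(w_C)}.
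\end{equation}
So the map $j\mapsto j$ satisfies (a). If $w_C$ is the longest element, then both isomorphisms of paths satisfy (a), and we are done. Assume that it is not, and that $C$ has a neighbor. We show that $j\mapsto j$ satisfies (b).

\smallskip\noindent
\emph{Suppose that $C$ has an outgoing arrow, to a piece $D$.}
Let it start at $k\in\{1,m\}$ for $w$, and at $k'\in\{1,m\}$ for $w'$. Since $D\notin\cF$, the set $Z_D=\{E:E\preceq D\}$ is the same for both orders. By \eqref{eq:square}, the projection of $\cQ\cap\Sym^2V_{Z_D}$ to $\Sym^2V_C$ is spanned by $Q_C$ and $\bom_k^2$. As $m\geq3$, its only elements of rank one are the multiples of $\bom_k^2$. So $\bom_k$ is proportional to $\bom'_{k'}=\epsilon h\bom_{k'}$. Now $\bom_1=\bar x_1$ and $\bom_m=-\bar x_{m+1}$, and $1$ and $m+1$ lie in different orbits of the proper parabolic subgroup $W_{\Des(w_C)}$. Hence $k=k'$.

\smallskip\noindent
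\emph{Suppose that $C$ has only incoming arrows.}
Choose a minimal permutation not below $w_C$. It has the form $u(r,p,q)$ by Lemma~\ref{lem:LS}. Apply Lemma~\ref{lem:firstorder} to it for both $w$ and $w'$. The descents of $w_C$ are descents of $w_Z$, so $h$ acts on $R_Z$, fixing $T$ and permuting the $\bar x_j$. Applying $h^{-1}$ to the relation for $w'$ and comparing with the relation for $w$ gives
\[
(\zeta_i-\epsilon\zeta'_i)\,\sigma_{\rho^-}(\bar x_1,\dots,\bar x_r)\in(T)^2 .
\]
By minimality, the second factor is nonzero in $R_Z/(T)$. Since $R_Z$ is free over $R_{Z\setminus\{C\}}$, we have $(T)/(T)^2\cong T\otimes R_Z/(T)$. Hence $\zeta_i=\epsilon\zeta'_i$.

Suppose that (b) fails, so that each arrow enters $C$ at opposite ends for $w$ and $w'$. Then
\begin{equation}\label{eq:ends}
(m+1-i)\,\zeta^-=\epsilon\, i\,\zeta'^+,\qquad i\,\zeta^+=\epsilon\,(m+1-i)\,\zeta'^- .
\end{equation}
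With one incoming arrow, this is just the equation $\zeta_i=\epsilon\zeta'_i$. With two, the predecessors of $C$ form two connected sets $Z^-$ and $Z^+$, each stable under $\tau$. Then $\zeta^-,\zeta'^+\in V_{Z^-}$ and $\zeta^+,\zeta'^-\in V_{Z^+}$, so the equation splits as in \eqref{eq:ends}.

Each of $\zeta^\pm$ and $\zeta'^\pm$ is zero or primitive in $\Lambda$. So \eqref{eq:ends} gives $2i=m+1$ and $\zeta'^\pm=\epsilon\zeta^\mp$. By \eqref{eq:zeta} and \eqref{eq:fiber},
\[
\om_1-\epsilon\om'_1=(\bom_1-h\bom_1)+\frac{m-1}{m+1}\,(\zeta^--\zeta^+).
\]
The left side lies in $\Lambda$. So does $\bom_1-h\bom_1$, which is in the root lattice. The last term does not, since $\zeta^--\zeta^+$ is primitive. This contradiction proves (b).
\end{proof}

For tight $w$, the argument also finds all automorphisms of the ring. This extends the known case $X_w=\Fl_n$; see \cite{Pap}.

\begin{cor}
Let $w\in S_n$ be tight, with $n\geq4$. The graded automorphisms of $H^*(X_w;\Z)$ are those acting on $H^2$ as $\pm h$ with $h\in W_{\Des(w)}$, together with the $\pm hw_0$ if $w=w^*$. Each is induced by a homeomorphism.
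\end{cor}

\begin{proof}
There is only one piece. As above, an automorphism preserves the root system, so it acts as $\pm g$ with $g\in S_n$. Now apply Proposition~\ref{prop:tight}. Complex conjugation induces $-1$, and duality induces $-w_0$. For $i\in\Des(w)$, replacing $E_i$ by $E_{i-1}\oplus(E_{i+1}\cap E_i^\perp)$, using the Hermitian complement, induces $s_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:KM}}\label{sec:KM}

Our examples are distinguished by a mod $2$ invariant of symplectic bundles, of the kind introduced by Atiyah and Rees \cite{AR}. Kuroki and Suh used the Atiyah--Rees invariant on $\bP^3$ to show that towers of projective bundles are not cohomologically rigid \cite{KS}. To obtain Schubert varieties, we need bundles that are split and satisfy a dominance condition.

Let $\lambda=((a_1,b_1),(a_2,b_2),(a_3,b_3))$ consist of integers with $a_j\geq b_j\geq0$. On $(\bP^1)^3$, put
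\[
L_1=\cO(a_1,a_2,a_3),\qquad L_2=\cO(b_1,b_2,b_3),\qquad\cE_\lambda=L_1\oplus L_1^{-1}\oplus L_2\oplus L_2^{-1}.
\]
Give $\cE_\lambda$ its natural symplectic form, and let $M_\lambda$ be the bundle of isotropic flags $E_1\subset E_2\subset\cE_\lambda$. It is a smooth projective variety of dimension $7$.

\begin{lemma}\label{lem:schubert}
The variety $M_\lambda$ is a Schubert variety in the full flag variety of a symmetrizable Kac--Moody group.
\end{lemma}

\begin{proof}
Define a $5\times5$ generalized Cartan matrix $A_{jk}=\alpha_k(\alpha_j^\vee)$ by $A_{45}=-2$, $A_{54}=-1$, and
\[
A_{jk}=0,\qquad A_{j4}=A_{4j}=b_j-a_j,\qquad A_{j5}=-2b_j,\qquad A_{5j}=-b_j
\]
for distinct $j,k\leq3$. Doubling the last row makes it symmetric. Let $G$ be its Kac--Moody group, $B$ the Borel subgroup, and $P$ the parabolic subgroup for $\{4,5\}$. Then $P/B$ is the flag variety of $\Sp_4(\bC)$, with $\alpha_4=e_1-e_2$ and $\alpha_5=2e_2$.

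The Schubert variety of $s_1s_2s_3$ in $G/P$ is $\SL_2^3/B_0=(\bP^1)^3$, where $B_0$ is the Borel subgroup of $\SL_2^3$. Its preimage $\SL_2^3\times^{B_0}P/B$ in $G/B$ is the Schubert variety of $s_1s_2s_3(s_4s_5)^2$. The unipotent radical of $B_0$ acts trivially on $P/B$. For $j\leq3$, the coroot $\alpha_j^\vee$ acts as the cocharacter $-(a_j,b_j)$ of $\Sp_4(\bC)$. So this Schubert variety is $M_\lambda$.
\end{proof}

Let $t_1,t_2,t_3$ be the hyperplane classes of the base, and put $y_i=c_1(E_i/E_{i-1})$. The projective bundle formula gives
\begin{equation}\label{eq:ring}
H^*(M_\lambda;\Z)=\frac{\Z[t_1,t_2,t_3,y_1,y_2]}{(t_1^2,\ t_2^2,\ t_3^2,\ y_1^2+y_2^2-\delta,\ y_1^2y_2^2)},\qquad
\delta=2\sum_{j<k}(a_ja_k+b_jb_k)\,t_jt_k .
\end{equation}
The Chern roots of $M_\lambda$ are $2t_1$, $2t_2$, $2t_3$, $-y_1\pm y_2$, $-2y_1$ and $-2y_2$. From now on we take
\[
\lambda=((3,1),(3,3),(4,3)),\qquad\mu=((3,0),(4,1),(5,1)).
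\]
Both give $\delta=2(12\,t_1t_2+15\,t_1t_3+21\,t_2t_3)$. So $M_\lambda$ and $M_\mu$ have the same cohomology ring and the same Chern classes.

\begin{lemma}\label{lem:KSp}
The bundles $\cE_\lambda$ and $\cE_\mu$ have different classes in $\KSp((\bP^1)^3)$.
\end{lemma}

\begin{proof}
Let $q\colon K\to\KSp$ be the additive map given by extending scalars to the quaternions, so that $[\cE_\lambda]=q([L_1]+[L_2])$. Let $\eta_j$ be the pullback of $[\cO(1)]-1$ from the $j$-th factor. Since $\eta_j^2=0$,
\[
[L_1]+[L_2]=\prod_j(1+a_j\eta_j)+\prod_j(1+b_j\eta_j).
\]
We have $q(\eta_j)=0$, because $\widetilde{\KSp}(S^2)=\pi_1(\Sp)=0$. The coefficients of $\eta_j\eta_k$ agree for $\lambda$ and $\mu$. The coefficient of $\eta_1\eta_2\eta_3$ is $45$ for $\lambda$ and $60$ for $\mu$. Hence
\[
[\cE_\mu]-[\cE_\lambda]=15\,q(\eta_1\eta_2\eta_3).
\]
The class $\eta_1\eta_2\eta_3$ is the pullback of a generator of $\widetilde K(S^6)$ under $(S^2)^3\to S^2\wedge S^2\wedge S^2$. This map has a section up to homotopy after suspension, so it is injective on $\widetilde{\KSp}$. On $S^6$, the map $q$ is $\pi_5(U)\to\pi_5(\Sp)=\Z/2$. It is surjective, because $\pi_5(\Sp/U)=\pi_6(\Sp)=0$ by Bott periodicity \cite{Bott}. So $q(\eta_1\eta_2\eta_3)$ has order two, and the difference is nonzero.
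\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KM}]
For $0\leq k\leq N$, let $Y_k=M_\lambda^k\times M_\mu^{N-k}$. By Lemma~\ref{lem:schubert}, these are Schubert varieties for block diagonal Cartan matrices. They have the same cohomology ring and Chern classes. Write $t_{rj}$, $y_{ri}$ and $\delta_r$ for the classes from the $r$-th factor. By \eqref{eq:ring}, the quadratic relations are spanned by the $t_{rj}^2$ and the forms $\Theta_r=y_{r1}^2+y_{r2}^2-\delta_r$.

Let $f\colon Y_l\to Y_k$ be a homotopy equivalence. The relations of rank one are the multiples of the $t_{rj}^2$, so $f^*$ permutes the $t_{rj}$ up to sign. Modulo the $t_{rj}$, the relations of rank two are the multiples of the $y_{r1}^2+y_{r2}^2$. So there is a permutation $r\mapsto r'$ such that $f^*\Theta_r$ is a multiple of $\Theta_{r'}$ plus a combination of the squares of the $t$'s.

A similarity in $\mathrm{GL}_2(\Z)$ is a signed permutation matrix, and no relation contains a product of a $y$ with a $t$. Hence $f^*$ sends $y_{r1},y_{r2}$ to $\pm y_{r'1},\pm y_{r'2}$ in some order, and $f^*\delta_r=\delta_{r'}$. Since $12$, $15$ and $21$ are distinct and positive, $f^*t_{rj}=\pm t_{r'j}$, with a sign independent of $j$.

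For $c\in H^2$, let $\bH(c)\in\KSp$ be the image under $q$ of the line bundle with first Chern class $c$. This class is natural for continuous maps, and $\bH(-c)=\bH(c)$. Let $\cE_r$ be the pullback to $Y_k$ of the bundle defining its $r$-th factor, and let $z_1,z_2$ be the first Chern classes of $L_1,L_2$ for that factor. The tautological flag splits $\cE_r$ topologically, so
\[
[\cE_r]=\bH(z_1)+\bH(z_2)=\bH(y_{r1})+\bH(y_{r2}).
\]
Pull the second equality back by $f$. It shows that the bundles defining the $r$-th factor of $Y_k$ and the $r'$-th factor of $Y_l$ have the same class after pullback along the $r'$-th projection $Y_l\to(\bP^1)^3$. This projection has a section, so the classes already agree on $(\bP^1)^3$. By Lemma~\ref{lem:KSp}, the two factors are both $M_\lambda$ or both $M_\mu$. This holds for every $r$, so $k=l$.
\end{proof}

\end{document}
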